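\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsfonts, amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\newenvironment{proofof}[1]{\medskip\noindent{\emph{Proof of #1.}}}{\hfill\qed\\ }

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\M{{\mathcal M}^+}
\def\htop{h_{top}}
\def\eps{\varepsilon}
\def\diam{\mathop\mathrm{diam}}
\def\id{\mathrm{id}}

\begin{document}

\title[Entropy and homotopy on inverse limits]{Entropy and homotopy of
homeomorphisms on inverse limits of interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37B45, 37B40, 37E05, 54F15}
\keywords{entropy, inverse limit space, interval map, tent map, isotopy}

\begin{abstract}
We prove that for every continuous interval map $f$, a homeomorphism $h$ of
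the inverse limit space that is homotopic to a power $\sigma^R$ of the shift
has topological entropy $|R|\htop(f)$. If $f$ is piecewise monotone, then $h$
and $\sigma^R$ have the same ergodic measures of positive entropy, up to
isomorphism. In particular, every positive entropy homeomorphism of a tent map
inverse limit with slope in $(\sqrt2,2]$ has a unique measure of maximal
entropy. In contrast, we construct isotopic homeomorphisms of a chainable
continuum with entropies $\log 2$ and $\infty$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Inverse limit spaces entered dynamics as models of attractors \cite{W}. Every
continuous map $f:I\to I$ of a compact interval provides such a model: its
inverse limit $X_f$ is the attractor of a planar homeomorphism which acts on it
as the shift $\sigma$ \cite{BM}. The shift has the same topological entropy as
$f$, and one would like to know how far the other homeomorphisms of $X_f$ can
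differ dynamically from the powers of $\sigma$.

The known answers concern unimodal maps. Let $K_s$ be the inverse limit of the
tent map $T_s(x)=\min\{sx,s(1-x)\}$ on $[0,1]$, with $s\in(\sqrt2,2]$.
Building on \cite{BBS}, Bruin and \v{S}timac showed in \cite{BS1} that every
homeomorphism $h$ of $K_s$ is isotopic to some $\sigma^R$, and in \cite{BS2}
that $\htop(h)=|R|\log s$. They extended both results to quadratic maps of
positive entropy in \cite{BS3}. Their entropy computation uses the folding
pattern of a ray that compactifies on the core. In this paper we show that the
formula needs no assumption on the bonding map.

\begin{theorem}\label{thm:entropy}
Let $f:I\to I$ be continuous, and let $h:X_f\to X_f$ be a homeomorphism that is
homotopic to $\sigma^R$, $R\in\Z$. Then $\htop(h)=|R|\,\htop(f)$, with the
convention $0\cdot\infty=0$.
\end{theorem}

The map $f$ may have infinitely many turning points, wandering intervals, or
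infinite entropy, and the homotopy need not pass through homeomorphisms. Some
relation between $h$ and $\sigma$ has to be assumed: the pseudo-arc is the
inverse limit of a zero entropy map \cite{He}, and it carries homeomorphisms of
every entropy \cite{BCO}.

For $R\ne0$, the equality of entropies comes from a correspondence between
measures. Write $\M(h)$ for the set of ergodic $h$-invariant probability
measures of positive entropy.

\begin{theorem}\label{thm:measures}
Let $f$ and $h$ be as in Theorem~\ref{thm:entropy}, with $R\neq0$. There are an
$h$-invariant Borel set $D\subset X_f$ and a Borel map $\theta:D\to X_f$ with
$\theta\circ h=\sigma^R\circ\theta$ such that the following hold.
\begin{itemize}
\item[(a)] Every $\nu\in\M(h)$ is carried by $D$. The map
$\nu\mapsto\theta_*\nu$ preserves entropy and sends $\M(h)$ onto
$\M(\sigma^R)$.
\item[(b)] If $f$ is piecewise monotone, then this map is a bijection, and
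$\theta$ is an isomorphism from $(h,\nu)$ to $(\sigma^R,\theta_*\nu)$ for every
$\nu\in\M(h)$.
\item[(c)] If $f=T_s$ with $s\in(\sqrt2,2]$, then $D=K_s$, and $\theta$ is a
continuous surjection whose fibers are points or arcs.
\end{itemize}
\end{theorem}

Part (b) applies to \emph{every} positive entropy homeomorphism of a space on
which all homeomorphisms are isotopic to powers of the shift. This includes
$K_s$, the quadratic inverse limits of \cite{BS3}, and the cores of tent maps
with non-recurrent critical point \cite{ABC}. For $K_s$ we obtain:

\begin{cor}\label{cor:tent}
Let $s\in(\sqrt2,2]$. Every homeomorphism of $K_s$ with positive entropy is
semi-conjugate to a power of the shift with the same entropy. It has exactly
one measure of maximal entropy, and this measure is Bernoulli.
\end{cor}

The spaces $X_f$ are chainable continua, so Theorem~\ref{thm:entropy} suggests
that entropy might be an isotopy invariant on every chainable continuum. This
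is false.

\begin{theorem}\label{thm:example}
There is a chainable continuum with isotopic homeomorphisms $g$ and $h$ such
that $\htop(g)=\log2$ and $\htop(h)=\infty$.
\end{theorem}

For $R=1$, the map $\theta$ is the limit of $\sigma^{-n}h^n$. This is the
global shadowing idea of Franks \cite{F} and Handel \cite{Ha}. Our setting has
no hyperbolicity, and the main task is to prove that the limit exists almost
everywhere. Horseshoes take care of the parts of $X_f$ where $f$ has positive
entropy, and Proposition~\ref{pro:flux} takes care of the rest.
Lemma~\ref{lem:order} is a measure-theoretic form of the principle that monotone
fiber maps add no entropy, see \cite{KS}. The example combines extensions of
odometers in the style of Floyd and Auslander \cite{A} with Grillenberger's
concatenation of words \cite{G}.

We do not know whether part (b) of Theorem~\ref{thm:measures} holds for all
continuous $f$, and we do not treat graph maps.

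\section{Preliminaries}\label{sec:prelim}

Let $I\subset[0,1]$. The space $X=X_f$ consists of the backward orbits
$x=(\dots,x_{-1},x_0)$ of $f$. We write $\pi_k(x)=x_{-k}$ and
$d(x,y)=\sum_{k\ge0}2^{-k}|x_{-k}-y_{-k}|$. The shift satisfies
$\pi_k\sigma=f\pi_k$ and $\pi_k=\pi_0\sigma^{-k}$. Restricting $f$ to
$\bigcap_nf^n(I)$ changes neither $X$ nor the entropy, so we assume that $f$ is
onto and that $I$ is nondegenerate.

A nonempty closed set $A\subset X$ is the inverse limit of the sets $\pi_k(A)$,
and it is a continuum exactly when these are intervals or points. Elementary
properties of intervals therefore give the following.
\begin{itemize}
\item[(C1)] A nonempty intersection of subcontinua is a continuum. Hence any
two points $x,y$ lie in a smallest subcontinuum $[x,y]$.
\item[(C2)] If three subcontinua have a common point, then one of them lies in
the union of the other two.
\item[(C3)] If $k_i\to\infty$, the $J_i$ are closed intervals, and
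$\pi_{k_i}^{-1}(J_i)\to Y$ in the Hausdorff metric, then $Y$ is a continuum and
$\pi_0(Y)=\lim f^{k_i}(J_i)$.
\end{itemize}
As in every chainable continuum, the arcwise connected subcontinua of $X$ are
arcs or points \cite[Chapter XII]{N}. So the arc-component $L(x)$ of a point
$x$ is $\{x\}$ or an increasing union of countably many arcs. It is linearly
ordered, uniquely up to reversal, and homeomorphisms map arc-components
monotonically. From (C2) we get:
\begin{itemize}
\item[(C4)] Given a subcontinuum $Y$, at most two arc-components contain a set
$W\not\subset Y$ such that $Y\cup W$ is a continuum. In particular, if a measure
vanishes on arc-components, then $L(y)\subset Y$ for almost every $y\in Y$.
\end{itemize}

\begin{df}
The \emph{$\eps$-length} $\ell_\eps(x,y)\le\infty$ is the least $n$ for which
there are points $x=x^0,\dots,x^n=y$ with $\diam[x^{i-1},x^i]\le\eps$ for all
$i$. For homeomorphisms $g,h$ of $X$ we write $h\approx g$ if
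$\sup_x\ell_\eps(gx,hx)<\infty$ for every $\eps>0$.
\end{df}

The function $\ell_\eps$ satisfies the triangle inequality. It is finite for
every $\eps$ exactly when $[x,y]$ is locally connected, that is, when
$y\in L(x)$. In that case the $x^i$ can be taken in order along $[x,y]$. By
uniform continuity, homotopic homeomorphisms satisfy $h\approx g$, and
$h\approx g$ implies $h^n\approx g^n$ and $g^{-n}h^n\approx\id$ for all
$n\in\Z$. \emph{The relation $h\approx\sigma^R$ is all that we use of the
homotopy.}

The maps $(x,y)\mapsto[x,y]$ and $\ell_\eps$ are lower semicontinuous, hence
Borel. The sets and maps built from them below are Borel or defined by analytic
conditions, so they are universally measurable.

A \emph{horseshoe} for $f^N$ is a nondegenerate closed interval $Q$ containing
two closed intervals with disjoint interiors, each mapped over $Q$ by $f^N$. We
use two known facts about continuous interval maps.
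\begin{itemize}
\item[(F1)] $\htop(f)>0$ if and only if some iterate of $f$ has a horseshoe
\cite{Mi}.
\item[(F2)] For every closed interval $J$, either $|f^n(J)|\to0$, or $f^n(J)$
converges in the Hausdorff metric to a periodic orbit of intervals
\cite[Theorem 3]{Ma}.
\end{itemize}
The horseshoe in (F1) can be chosen in the interior of $I$. Indeed, $f^{2N}$
maps four subintervals over $Q$, and we can take the convex hull of the inner
two.

\begin{lem}\label{lem:periodic}
Let $S$ be an ergodic automorphism of a probability space, and let
$\omega\mapsto A(\omega)$ be a measurable family of nondegenerate subcontinua
with $A(S\omega)=\sigma(A(\omega))$. Then, off a null set, the values of $A$
form one periodic orbit of $\sigma$.
\end{lem}

\begin{proof}
Almost every $A=A(\omega)$ is recurrent under $\sigma$ in the Hausdorff metric.
For large $k$, the interval $\pi_k(A)$ is therefore nondegenerate and recurrent
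under $f$, so it is periodic by (F2). Since $f(\pi_{k+1}A)=\pi_kA$, these
intervals lie on one periodic orbit. Hence $A$ is periodic, and ergodicity
finishes the proof.
\end{proof}

\begin{lem}\label{lem:order}
Let $g,h$ be homeomorphisms of $X$.
\begin{itemize}
\item[(i)] Every $\nu\in\M(h)$ vanishes on arc-components.
\item[(ii)] If $\lambda$ is an ergodic measure of $h\times g$, and $y\in L(z)$
for $\lambda$-almost every $(y,z)$, then the two marginals of $\lambda$ have the
same entropy.
\end{itemize}
\end{lem}

\begin{proof}
Consider an ergodic measure $\lambda$ of a product $S\times G$ on
$\Omega\times X$, where $S$ is invertible and $G$ is a homeomorphism. Suppose
that each conditional measure $\lambda_\omega$ lives on one arc-component. The
functions
\[
(\omega,x)\mapsto\lambda_\omega(\{x\}),\qquad
(\omega,x)\mapsto(\lambda_\omega\times\lambda_\omega)\{(u,v):x\in[u,v]\}
\]
are invariant, hence almost everywhere constant. If the first were zero, the
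second would equal $2F(1-F)$, where $F$ is the distribution function of
$\lambda_\omega$ along its arc-component. This is not constant, because $F$ is
uniformly distributed. So $\lambda_\omega$ has finite support, and by the
Abramov--Rokhlin formula $\lambda$ has the same entropy as its marginal on
$\Omega$.

For (ii), apply this to each of the two factors. For (i), an ergodic measure
that charges an arc-component is carried by finitely many of them, and we take
this finite set for $\Omega$.
\end{proof}

\section{Construction of the counting functions $\psi_k$}\label{sec:counting}

Our counting functions play a role similar to that of the link numbers of the
chains in \cite{BS2}. They lead to two criteria for a measure to have zero
entropy.

\begin{lem}\label{lem:cells}
Fix $\eps>0$ and a compatible metric on $X$, in which diameters and lengths are
measured. For all large $k$ there are bounded nondecreasing functions
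$\psi_k:I\to\N$ such that, with $\Psi_k=\psi_k\circ\pi_k$:
\begin{itemize}
\item[(i)] the level sets of $\Psi_k$ have diameter at most $3\eps$;
\item[(ii)] $\psi_k$ varies by at most $2$ on each interval $J$ with
$\diam\pi_k^{-1}(J)\le3\eps$;
\item[(iii)] $|\Psi_k(x)-\Psi_k(y)|\le2\ell_\eps(x,y)$;
\item[(iv)] $\ell_{3\eps}(x,y)\le1+\liminf_k|\Psi_k(x)-\Psi_k(y)|$.
\end{itemize}
\end{lem}

\begin{proof}
For large $k$, the fibers of $\pi_k$ have diameter less than $\eps$. Divide $I$
into the least possible number of consecutive closed intervals $C_1,\dots,C_r$
with $\diam\pi_k^{-1}(C_i)\le3\eps$. Let $\psi_k(u)$ be the least $i$ with
$u\in C_i$. Then (i) holds. By minimality, an interval $J$ as in (ii) contains
no union $C_i\cup C_{i+1}$, which proves (ii). If $A$ is a continuum of diameter
at most $\eps$, then (ii) applies to $\pi_k(A)$, which proves (iii).

Suppose that $|\Psi_k(x)-\Psi_k(y)|=n$ for infinitely many $k$. For these $k$,
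the points $x$ and $y$ are joined by $n+1$ sets $\pi_k^{-1}(C_i)$, each meeting
the next. Along a subsequence these converge to continua of diameter at most
$3\eps$, by (C3). This proves (iv).
\end{proof}

\begin{lem}\label{lem:zero}
Let $\nu$ be an invariant probability measure of a homeomorphism $h$ of $X$. If
$C_\eps:=\int\ell_\eps(y,hy)\,d\nu$ is finite for every $\eps>0$, then
$h_\nu(h)=0$.
\end{lem}

\begin{proof}
Almost every $[y,hy]$ is an arc or a point. Superimposing subdivisions shows
that its $\eps$-length in the metric $\max_{0\le i<n}d(h^i\cdot,h^i\cdot)$ is at
most $\sum_{i<n}\ell_\eps(h^iy,h^{i+1}y)$. Let $\Psi$ be a function from
Lemma~\ref{lem:cells} for this metric, and let $\zeta$ be the partition into its
level sets. By (iii) and invariance,
\[
\int|\Psi\circ h^n-\Psi|\,d\nu\le n\int|\Psi\circ h-\Psi|\,d\nu\le2n^2C_\eps .
\]
An integer random variable with absolute mean at most $m$ has entropy at most
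$2+\log(1+m)$. Therefore
$h_\nu(h^n,\zeta)\le H_\nu(h^{-n}\zeta\,|\,\zeta)\le2+\log(1+2n^2C_\eps)$.
For every finite partition $\xi$ we obtain
\[
h_\nu(h,\xi)\le\frac{2+\log(1+2n^2C_\eps)}{n}
+\frac1n\sum_{i<n}H_\nu(\xi\,|\,h^i\zeta).
\]
The partitions $h^i\zeta$, $0\le i<n$, have $d$-diameter at most $3\eps$, and
$H_\nu(\xi|\eta)\to0$ as $\diam\eta\to0$. Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

The idea of the next proof is that, at deep levels, $f$ moves almost all the
mass of $\nu$ in one direction. As $\nu$ is $h$-invariant, the bounded
displacement from $\sigma$ to $h$ must undo this movement.

\begin{pro}\label{pro:flux}
Suppose that $\htop(f)=0$ and $h\approx\sigma$. If an $h$-invariant probability
measure $\nu$ vanishes on all proper subcontinua of $X$, then $h_\nu(h)=0$.
\end{pro}

\begin{proof}
Write $I=[a,b]$ and $\mu_k=(\pi_k)_*\nu$, so that $f_*\mu_{k+1}=\mu_k$. For
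closed intervals $J_i$ we have
\begin{equation}\label{eq:star}
k_i\to\infty,\quad\inf_i\mu_{k_i}(J_i)>0
\quad\Longrightarrow\quad f^{k_i}(J_i)\to I .
\end{equation}
Indeed, every Hausdorff limit of the sets $\pi_{k_i}^{-1}(J_i)$ has positive
measure. By (C3) it is a continuum, so it equals $X$.

(1) \emph{No closed interval $Q\subset(a,b)$ has iterates $f^{n_i}(Q)\to I$.}
By \eqref{eq:star}, the largest atom of $\mu_k$ tends to zero. So for large $k$
we can divide $I$ into four nondegenerate intervals of $\mu_k$-measure at least
$1/5$. The inner two lie in $(a,b)$, and by \eqref{eq:star} both are mapped over
$Q$ by $f^k$ if $k$ is large. If some $f^n(Q)$ contained both of them, then
$f^{n+k}$ would have a horseshoe, contrary to (F1).

By (1) and \eqref{eq:star}, every weak limit of $(\mu_k)$ is carried by
$\{a,b\}$. Call an endpoint \emph{charged} if it is an atom of such a limit.
Taking limits of $\mu_{k_i},\mu_{k_i+1},\mu_{k_i+2}$, we see that a charged
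endpoint $e$ satisfies $e=f(e')$ and $e'=f(e'')$ for some $e',e''\in\{a,b\}$.
This forces $f^2(e)=e$. Replacing $f,h$ by $f^2,h^2$, we may assume that the
charged endpoints are fixed. We now suppose that $a$ is charged. The case of $b$
is symmetric.

(2) \emph{We have $f(u)>a$ for all $u>a$.} By \eqref{eq:star}, every interval
$[a,a+\delta]$ has iterates converging to $I$. In particular $f$ is not constant
on it. Suppose that $f(u)=a$ with $u>a$, and take $v\in(a,u)$ with $f(v)>a$. If
$u<b$, then $f([v,u])\supset[a,f(v)]$, so $Q=[v,u]$ contradicts (1). If $u=b$,
then $I$ is a horseshoe, because $f$ is onto.

(3) \emph{For every $\eps\in(0,b-a)$ there is $t>a$ such that
\[
f(u)<\min\{u,t\}\quad\Longrightarrow\quad
f^n([f(u),u])\subset[a,a+\eps]\ \text{ for all }n\ge0 .
\]}
Let $c$ be a fixed point in $(a,a+\eps]$ if there is one, and $c=a+\eps$
otherwise. Put $t=\min f([c,b])$. Then $t>a$ by (2), and $f(u)<\min\{u,t\}$
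implies $a<u<c$. If $(a,c]$ contains no fixed point, then $f<\id$ on it. Thus
$[a,c]$ is invariant, and the claim holds.

Otherwise let $p\le c$ be the least fixed point above $u$. Then $f<\id$ on
$[u,p)$ and $[f(u),u]\subset f([u,p])$. It suffices to show that
$f^n([u,p])\subset[a,p]$ for all $n$. Suppose that this fails for some $n$. As
$f^n<p$ just to the left of $p$, there is $v\in(u,p)$ with $f^n(v)=p$. Each
point of $[u,p)$ has a larger preimage in $[u,p)$, so $u$ has a backward orbit
increasing to $p$. Hence $f^m(w)=u$ for some $m\ge n$ and $w\in(v,p)$. Now $f^m$
maps both $[v,w]$ and $[w,p]$ over $[v,p]$, contrary to (F1).

(4) Fix $\eps$ and $t$ as in (3), and take $\psi_k$ from Lemma~\ref{lem:cells}
for the metric $d$. Put
\[
\chi_k(u)=\psi_k(\min\{u,t\}),\qquad \Delta_k=\chi_k\circ f-\chi_k .
\]
If $\Delta_k(u)<0$, then $f(u)<\min\{u,t\}$. By (3), the set
$\pi_k^{-1}([f(u),u])$ then has diameter at most $2\eps+2^{-k}$. So
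$\Delta_k\ge-2$ for large $k$, by Lemma~\ref{lem:cells}(ii). On the other hand,
let $C=\sup_y\ell_\eps(\sigma y,hy)$. The $h$-invariance of $\nu$ and
Lemma~\ref{lem:cells}(iii) give
\[
\int\Delta_k\,d\mu_k
=\int\big(\chi_k(\pi_k\sigma y)-\chi_k(\pi_khy)\big)\,d\nu(y)\le2C .
\]
Consequently $\int|\Delta_k|\,d\mu_k\le2C+4$. We have
$\Delta_k=\psi_k\circ f-\psi_k$ on the neighborhood $\{u:u<t,\ f(u)<t\}$ of $a$.
Doing the same at each charged endpoint, we find a neighborhood $U$ of the
charged endpoints such that
\[
\int_{\pi_k^{-1}(U)}|\Psi_k(\sigma y)-\Psi_k(y)|\,d\nu(y)\le4C+8
\]
for all large $k$. Since $\mu_k(U)\to1$, the indicator functions of the sets
$\pi_k^{-1}(U)$ tend to $1$ almost everywhere along a subsequence. Fatou's lemma
and Lemma~\ref{lem:cells}(iv) show that $\ell_{3\eps}(y,\sigma y)$ is
integrable. Then so is $\ell_{3\eps}(y,hy)$. As $\eps$ can be arbitrarily small,
Lemma~\ref{lem:zero} applies.
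\end{proof}

\section{Construction of the map $\theta$}\label{sec:theta}

Throughout this section $h\approx\sigma$. Put $\theta_n=\sigma^{-n}h^n$ and
\[
W(y)=\bigcup_{m\ge0}[y,\theta_my]\subset L(y),\qquad
Z_n(y)=\sigma^{-n}\big(\overline{W(h^ny)}\big),\qquad
Z(y)=\bigcap_{n\ge0}Z_n(y).
\]
The set $Z_n(y)$ is the closure of $\bigcup_{m\ge n}[\theta_ny,\theta_my]$.
These continua decrease with $n$, so $Z(y)$ is a continuum. Moreover,
\[
Z(hy)=\sigma(Z(y)),\qquad \overline{W(y)}=W(y)\cup Z(y).
\]
Let $D$ be the Borel set of those $y$ for which $Z(y)$ is a single point, and
call this point $\theta(y)$. Then $h(D)=D$, and on $D$ we have
$\theta=\lim\theta_n$ and $\theta h=\sigma\theta$. Also $\theta(y)\in L(y)$,
because $\diam Z_n(y)\to0$ makes every $\ell_\eps(y,\theta y)$ finite.

\begin{lem}\label{lem:convex}
If $y,y'\in D$ and $\theta(y)=\theta(y')=z$, then $[y,y']\subset\theta^{-1}(z)$.
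\end{lem}

\begin{proof}
Let $w\in[y,y']$. For $m\ge n$, the continuum $Z_n(y)\cup Z_n(y')$ contains
$[\theta_my,\theta_my']$, and hence $\theta_m(w)$. So it contains $Z_n(w)$. As
$n\to\infty$ it shrinks to $z$.
\end{proof}

Let $Q$ be a horseshoe for $f^N$. For an arc $A$, let $\kappa(A)$ be the maximal
number of subarcs with disjoint interiors whose $\pi_0$-images contain $Q$. For
a point, put $\kappa=0$. If $y\in L(x)$ and $\eps<|Q|$, then
$\kappa([x,y])\le\ell_\eps(x,y)$. For intersecting arcs $A,B$ we have
\begin{equation}\label{eq:kappa}
\kappa(A\cup B)\le\kappa(A)+\kappa(B)+1,\qquad
\kappa(\sigma^NA)\ge2\kappa(A).
\end{equation}
By the second inequality,
\begin{equation}\label{eq:deep}
Q\subset\pi_{nN}(A)\quad\Longrightarrow\quad\kappa(A)\ge2^n .
\end{equation}
We write $C_Q=\sup_y\kappa([\sigma^Ny,h^Ny])$, which is finite.

\begin{lem}\label{lem:horseshoe}
There is $n_0$ such that $Q\not\subset\pi_{n_0N}(W(y))$ for all $y\in X$.
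\end{lem}

\begin{proof}
Each $b_m=\sup_y\kappa([y,\theta_my])$ is finite, since $\theta_m\approx\id$.
From
\[
\sigma^N[y,\theta_{m+N}y]\subset[\sigma^Ny,h^Ny]\cup[h^Ny,\theta_m(h^Ny)]
\]
and \eqref{eq:kappa} we get $2b_{m+N}\le C_Q+b_m+1$. So $B=\sup_mb_m$ is finite.
Every arc in $W(y)$ lies in the union of two arcs $[y,\theta_my]$, and therefore
has $\kappa\le2B+1$. By \eqref{eq:deep}, any $n_0$ with $2^{n_0}>2B+1$ works.
\end{proof}

\begin{pro}\label{pro:converge}
Every $\nu\in\M(h)$ satisfies $\nu(D)=1$.
\end{pro}

\begin{proof}
Otherwise $Z(y)$ is almost everywhere nondegenerate. By
Lemma~\ref{lem:periodic} its values form one periodic orbit, say of period $q$.
Fix a value $Z$, and let $\nu'$ be the normalized restriction of $\nu$ to
$\{y:Z(y)=Z\}$. This measure is $h^q$-invariant, has positive entropy, and
vanishes on arc-components by Lemma~\ref{lem:order}. With $P=\pi_0(Z)$ we have
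$f^q(P)=P$, and $Z$ is the inverse limit of $f^q|_P$.

The map $f^q|_P$ has zero entropy. If not, the interior of $P$ would contain a
horseshoe $Q$ for some $f^N$ with $q\mid N$. For $y$ with $Z(y)=Z$, each
$\pi_{nN}(W(y))$ is an interval whose closure contains $\pi_{nN}(Z)=P$. It would
contain $Q$, contrary to Lemma~\ref{lem:horseshoe}.

If $Z(y)=Z$, then $Z\cup W(y)$ is a continuum. By (C4), such points $y$ lie in
$Z$, apart from at most two arc-components. So $\nu'(Z)=1$. Next let
$Y\subsetneq Z$ be a continuum. If $L(y)\subset Y$, then $Z(y)\subset Y$, so
$Z(y)\ne Z$. By (C4) again, $\nu'(Y)=0$. In particular, the continua
$Z\cap h^{\pm q}(Z)$, which have full measure, equal $Z$. Thus $h^q(Z)=Z$.

Proposition~\ref{pro:flux}, applied to $f^q|_P$, $h^q|_Z$ and $\nu'$, now shows
that $\nu'$ has zero entropy. This is a contradiction.
\end{proof}

\begin{pro}\label{pro:lift}
Every $\mu\in\M(\sigma)$ equals $\theta_*\nu$ for some $\nu\in\M(h)$.
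\end{pro}

\begin{proof}
It suffices to find a probability measure $\lambda$ on the pairs $(y,z)$ with
$y\in L(z)$ that is invariant under an iterate of $h\times\sigma$, and whose
second marginal is absolutely continuous with respect to $\mu$. Indeed, after
averaging and passing to an ergodic component, $\lambda$ is ergodic for
$h\times\sigma$ and has second marginal $\mu$. By Lemma~\ref{lem:order}, its
first marginal $\nu$ lies in $\M(h)$, so $\theta$ is defined $\nu$-almost
everywhere. If the arcs $[\theta y,z]$ were nondegenerate, then by
Lemma~\ref{lem:periodic} finitely many arcs would carry $\mu$, contrary to
Lemma~\ref{lem:order}(i). So $\theta y=z$ almost everywhere, and
$\theta_*\nu=\mu$.

Call $z$ \emph{inner} if it is an interior point of some arc. By ergodicity
there are two cases.

(1) Almost no $z$ is inner. By Lemmas~\ref{lem:periodic} and
\ref{lem:order}(i), almost no $L(z)$ is an arc. So $\sigma z$ is the only point
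of $L(\sigma z)$ that is not inner. The point $hz$ lies in $L(\sigma z)$ and is
not inner either. Hence $hz=\sigma z$, and we take for $\lambda$ the diagonal
copy of $\mu$.

(2) Almost every $z$ is inner, and so divides $L(z)$ into two halves. Choosing a
half defines a two-point extension of $(\sigma,\mu)$, which has at most two
ergodic components. By Lemma~\ref{lem:periodic}, the closures of the halves take
finitely many values, all periodic. If $Z$ is one of these values, then
$L(z)\subset Z$ for almost every $z\in Z$, by (C4). So both halves have closure
$\overline{L(z)}$.

Fix a value $Z$ for which $E=\{z:\overline{L(z)}=Z\}$ has positive measure, and
let $q$ be its period. Since $E\subset Z$, the map $\sigma^q|_Z$ has positive
entropy. So the interior of $\pi_0(Z)$ contains a horseshoe $Q$ for some $f^N$
with $q\mid N$. For almost every $z\in E$, the $\pi_{nN}$-image of each half of
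$L(z)$ contains $Q$, for all $n$. By \eqref{eq:deep}, $\kappa$ is unbounded on
the arcs of each half.

Let $M=C_Q+2$, and let $A(z)=[e_-,e_+]$ be the smallest arc around $z$ with
$\kappa([z,e_\pm])\ge M$. By minimality, $\kappa([z,e_\pm])=M$. By
\eqref{eq:kappa}, the arc $\sigma^NA(z)$ contains $A(\sigma^Nz)$, and each of
the two remaining end pieces has $\kappa\ge M-1>C_Q$. The arc
$[\sigma^Ne_\pm,h^Ne_\pm]$ cannot contain such a piece. Therefore $h^Ne_-$ and
$h^Ne_+$ lie on opposite sides of $A(\sigma^Nz)$, and
$h^NA(z)\supset A(\sigma^Nz)$.

It follows that $Y(z)=\bigcap_{n\ge0}h^{-nN}A(\sigma^{nN}z)$ is a decreasing
intersection of arcs. So it is an arc or a point, and $h^NY(z)=Y(\sigma^Nz)$. We
obtain $\lambda$ by choosing $z$ according to the normalized measure $\mu|_E$,
and then $y$ uniformly among the endpoints of $Y(z)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:entropy} and \ref{thm:measures}}
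\label{sec:proof}

\begin{proofof}{Theorem~\ref{thm:measures}}
We have $h\approx\sigma^R$. Passing to inverses, we may assume that $R>0$. Since
$(X_f,\sigma^R)$ is conjugate to $(X_{f^R},\sigma)$, we may replace $f$ by $f^R$
and assume that $R=1$. Take $D$ and $\theta$ from Section~\ref{sec:theta}.

(a) Let $\nu\in\M(h)$. By Proposition~\ref{pro:converge}, $\nu(D)=1$.
Lemma~\ref{lem:order}(ii), applied to the image of $\nu$ under
$y\mapsto(y,\theta y)$, gives $h_\nu(h)=h_{\theta_*\nu}(\sigma)$. Surjectivity
is Proposition~\ref{pro:lift}.

(b) Let $E$ be the analytic set of points with more than one $\theta$-preimage.
By Lemma~\ref{lem:convex}, the fiber over $z\in E$ contains an arc of $L(z)$.
Different fibers are disjoint, so $E$ meets every arc-component in a countable
set.

Let $\mu\in\M(\sigma)$. Partition $I$ into finitely many intervals on which $f$
is monotone. Take them so small that the pull-back $\xi$ of this partition under
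$\pi_0$ has $h_\mu(\sigma,\xi)>0$. Each atom of
$\xi^-=\bigvee_{k\ge0}\sigma^k\xi$ lies in an inverse limit of closed intervals
with monotone bonding maps, that is, in an arc or a point. The conditional
measure, given $\xi^-$, of the element of $\bigvee_{j=1}^n\sigma^{-j}\xi$
containing $z$ equals $\exp(-\sum_{j=1}^n\mathcal I(\sigma^jz))$. Here
$\mathcal I$ is the information function of $\xi$ given $\sigma\xi^-$, and its
integral is $h_\mu(\sigma,\xi)>0$. By the ergodic theorem this measure tends to
zero. So the conditional measures on the atoms of $\xi^-$ are non-atomic, and
$\mu(E)=0$.

Thus $\theta$ is injective over a Borel set of full $\mu$-measure, and its
inverse there is Borel. Hence $\mu$ has only one lift $\nu$, and $\theta$ is an
isomorphism from $(h,\nu)$ to $(\sigma,\mu)$.

(c) Now $f$ is an iterate of $T_s$ on $[0,s/2]$. Let $Q$ be a horseshoe for
$f^N$ in the core $[s-s^2/2,s/2]$, and take $n_0$ from
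Lemma~\ref{lem:horseshoe}. As $s>\sqrt2$, the map $T_s$ is locally eventually
onto on its core. So for each $\eps>0$ there is $n_1$ such that $f^n$ maps every
interval of length at least $\eps$ over the core, for all $n\ge n_1$. By
Lemma~\ref{lem:horseshoe}, $|\pi_k(W(y))|<\eps$ for all $y$ and all
$k\ge n_0N+n_1$. Since $\pi_j(Z_n(y))$ is the closure of $\pi_{j+n}(W(h^ny))$,
we get $\diam Z_n(y)\to0$ uniformly in $y$.

So $D=K_s$, and $\theta$ is the uniform limit of the homeomorphisms $\theta_n$.
In particular it is continuous and onto. By Lemma~\ref{lem:convex} its fibers
are arcwise connected continua, hence arcs or points.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:entropy}}
If $R=0$, then $h\approx\id$, and every invariant measure has zero entropy by
Lemma~\ref{lem:zero}. If $R\ne0$, then by Theorem~\ref{thm:measures}(a) the
ergodic measures of $h$ and of $\sigma^R$ realize the same positive entropies.
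In both cases the variational principle gives
$\htop(h)=\htop(\sigma^R)=|R|\htop(f)$.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:tent}}
By \cite{BS1}, the homeomorphism is isotopic to some $\sigma^R$, and $R\ne0$ by
Theorem~\ref{thm:entropy}. The shift on $K_s$ has a unique measure of maximal
entropy $\mu$, which is Bernoulli \cite{Ho,Bo}. The average of the shifts of any
maximal measure of $\sigma^R$ equals $\mu$. As $\mu$ is ergodic for $\sigma^R$,
it is the only maximal measure of $\sigma^R$ as well. Now apply parts (b) and
(c) of Theorem~\ref{thm:measures}.
\end{proofof}

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

We modify the Knaster continuum $K=K_2$, whose shift $\sigma$ has entropy
$\log2$, by inserting folds that open one after another. An orbit of $g$ will
stay in one fold, and so be active only rarely. The isotopy will pass the orbit
on from each fold to the next.

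\medskip
(1) \emph{Towers.} Put $r_k=2^{k+2}$, $q_1=1$ and $q_{k+1}=r_kq_k$. Let
$\Omega\subset K$ consist of the points whose itineraries belong to the
period-doubling subshift. Then $\pi_0(\Omega)$ is a Cantor set in $(0,1)$, and
$\Omega$ factors onto the dyadic odometer. So there are relatively clopen sets
$\Omega=\Omega_1\supset\Omega_2\supset\cdots$ such that
$\sigma^{q_k}\Omega_k=\Omega_k$ and the sets $\sigma^t\Omega_k$, $0\le t<q_k$,
partition $\Omega$.

The set $\pi_0^{-1}((0,1))$ is the product of a Cantor set and $(0,1)$. Hence
$\Omega_k$ has arbitrarily small neighborhoods $V_k\cong\Sigma_k\times[-3,3]$,
where $\Sigma_k$ is a Cantor set, $\Sigma_k\times(-3,3)$ is open in $K$, and
$\Omega_k\subset\Sigma_k\times(0,1)$. Such a neighborhood is a finite disjoint
union of small product boxes, suitably parametrized. The \emph{tower} $N_k$ is
the union of the \emph{floors} $\sigma^tV_k$, $0\le t<q_k$. Its \emph{plaques}
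are the arcs $\sigma^t(\{\varsigma\}\times[-3,3])$. We choose the $V_k$
inductively, so small that:
\begin{itemize}
\item the floors of $N_k$ are disjoint, and its plaques have diameter less than
$2^{-k}$;
\item $\sigma^tV_{k+1}\subset\sigma^{t\bmod q_k}(\Sigma_k\times(0,1))$ for
$0\le t<q_{k+1}$;
\item $\bigcap_kN_k=\Omega$.
\end{itemize}
For $z=\sigma^t(\varsigma,u)\in N_k$, write $t_k(z)=t$ and $u_k(z)=u$. On
$N_{k+1}$ we have $t_{k+1}=i_kq_k+t_k$ with $0\le i_k<r_k$.

\medskip
(2) \emph{The continuum.} A \emph{zigzag} is a map of $[0,1]$ to itself that is
a tent of height $1$ on each of finitely many disjoint closed subintervals of
$(0,1)$, and zero elsewhere. In (5) we will choose zigzags $\gamma_{k,i}$,
$0\le i<r_k$. For fixed $k$ they will have disjoint supports, and
$\gamma_{k,0}=\gamma_{k,r_k-1}=0$.

Let $\beta(u)=\max\{0,1-|u+1|\}$. Put $\beta_k=\beta\circ u_k$ on $N_k$ and
$\beta_k=0$ elsewhere. Note that $\beta_k=0$ on $N_{k+1}$. Put
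$\Gamma_k(z,v)=\gamma_{k,i_k(z)}(v)$ for $z\in N_{k+1}$, and $\Gamma_k(z,v)=0$
otherwise. Define
\[
\widehat K=\{(z,x)\in K\times[0,1]^{\N}:\
x_k=\beta_k(z)+\Gamma_k(z,x_{k+1})\text{ for all }k\ge1\}.
\]
On $\widehat K$ we have $x_k=0$ unless $z$ lies in
$\{z\in N_k:-2\le u_k\le1\}$, which is a compact subset of the interior of
$N_k$. These conditions are closed, and under them the terms
$\Gamma_k(z,x_{k+1})$ are continuous. So $\widehat K$ is compact. Its fiber over
$z\notin\Omega$ is a point, and its fiber over $z\in\Omega$ is an inverse limit
of intervals. Hence $\widehat K$ is a continuum.

Define $P_k:\widehat K\to K$ as follows. If $z\notin N_k$, then $P_k(z,x)=z$.
Otherwise $P_k(z,x)$ is the point on the plaque of $z$ with coordinate
\[
u'=\begin{cases}
u_k&\text{if }-3\le u_k\le0,\\
-x_k&\text{if }0\le u_k\le1,\\
\frac32(u_k-1)&\text{if }1\le u_k\le3.
\end{cases}
\]
This map is continuous, and $\beta(u')=x_k$ in each case. So two distinct points
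with the same image lie over one plaque of $N_k$ and have the same $x_k$. They
then also have the same $x_1,\dots,x_{k-1}$. Thus the diameters of the fibers of
$P_k$ tend uniformly to zero. As $K$ is chainable, so is $\widehat K$.

\medskip
(3) \emph{The homeomorphism $g$.} Put $g(z,x)=(\sigma z,x')$, where
\[
x'_k=\beta_k(\sigma z)+\Gamma_k(\sigma z,x_{k+1}).
\]
If $z$ lies on a floor of $N_k$ other than the top one, then the equations for
$x_j$, $j\ge k$, are the same over $z$ and over $\sigma z$. In that case
$x'_j=x_j$ for all $j\ge k$. Since $\gamma_{k,0}=0$, the function
$\Gamma_k(\sigma z,\cdot)$ vanishes unless $z$ lies on a floor of $N_{k+1}$
other than the top one. So we may replace $x_{k+1}$ by $x'_{k+1}$ in the
formula, and $g$ maps $\widehat K$ into itself. Continuity follows as in (2).
Since $\gamma_{k,r_k-1}=0$, the same formula with $\sigma^{-1}$ defines the
inverse of $g$.

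Let $m$ be a $g$-invariant probability measure, and let
$a_k=m\{z\in\Omega,\ x_k\ne0\}$. While an orbit climbs $N_{k+1}$, the coordinate
$x_{k+1}$ is constant. The coordinate $x_k$ is nonzero for at most one of the
$r_k$ values of $i_k$, and for none if $x_{k+1}=0$. Thus $a_k\le a_{k+1}/r_k$
for all $k$, so $a_k=0$. The projection to $K$ is therefore injective on a set
of full $m$-measure. Since $\sigma$ is a factor of $g$, we get
$\htop(g)=\log2$.

\medskip
(4) \emph{The isotopy.} Let $\alpha$ be an increasing homeomorphism of $[0,1]$,
and let $\gamma$ be a zigzag or $\beta$. There is a unique homeomorphism
$\gamma^*\alpha$ that preserves each sloping branch of $\gamma$, is the identity
elsewhere, and satisfies $\gamma\circ\gamma^*\alpha=\alpha\circ\gamma$.

Given a floor of $N_n$, we lift $\alpha$ to a map of $\widehat K$ that is the
identity except over this floor. For $z$ on the floor, put $\alpha_n=\alpha$,
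and $\alpha_{j+1}=\gamma_{j,i_j(z)}^*\alpha_j$ as long as $z\in N_{j+1}$. Then
do the following.
\begin{itemize}
\item Replace $x_j$ by $\alpha_j(x_j)$ for each $j\ge n$ with $z\in N_j$.
\item If there is a last $j$ with $z\in N_j$, move $z$ along its plaque of $N_j$
by $u_j\mapsto(\beta^*\alpha_j)(u_j)$.
\item Recompute $x_{n-1},\dots,x_1$ from the defining equations.
\end{itemize}
The result lies in $\widehat K$, and $z$ stays on the same floor of every tower.
The map $\alpha_j$ depends only on the floor of $N_j$. The motions of $z$ for
different $j$ take place in the disjoint sets $\{-2\le u_j\le0\}$, and have size
less than $2^{-j}$. So the lift is jointly continuous in $\alpha$ and $(z,x)$.
Its inverse is the lift of $\alpha^{-1}$.

In (5) we will choose increasing homeomorphisms $\alpha_{k,i}$ for
$2\le i\le r_k-2$. Let $\phi$ be the lift of $\alpha_{k,i}$ over the floor
$t_{k+1}=iq_k$ of $N_{k+1}$, for all such $k$ and $i$, and the identity
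elsewhere. On this floor $t_k=0$ and $t_{k+1}\ne0$, so these floors are pairwise
disjoint. Over it we have $x_1=\dots=x_{k-1}=0$, so the displacement tends to
zero as $k\to\infty$, whatever the $\alpha_{k,i}$ are. Hence $\phi$ is a
homeomorphism, and replacing each $\alpha_{k,i}$ by
$(1-\tau)\id+\tau\alpha_{k,i}$ gives an isotopy from $\id$ to $\phi$. Thus
$h=\phi\circ g$ is isotopic to $g$.

\medskip
(5) \emph{The choices.} Along with the $\gamma_{k,i}$ and $\alpha_{k,i}$, we
choose finite sets $S_k\subset(0,1)$ with $\#S_k\ge e^{kq_k}$. The set $S_1$ is
arbitrary. Suppose that $S_k$ and all $\gamma_{j,i},\alpha_{j,i}$ with $j<k$
have been chosen.

Order the words $w=(w_1,\dots,w_{r_k-2})\in S_k^{r_k-2}$ in any way. Place
disjoint closed intervals $E_{w,i}$, $1\le i\le r_k-2$, in $(0,1)$, from left to
right in the lexicographic order of $(w,i)$. For each such $i$, let
$\gamma_{k,i}$ have its tents on the intervals $E_{w,i}$. Choose
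$y_{w,i}\in E_{w,i}$ with $\gamma_{k,i}(y_{w,i})=w_i$.

As an $h$-orbit climbs from floor $iq_k$ to floor $(i+1)q_k-1$ of $N_{k+1}$,
only lifts of the $\alpha_{j,i'}$ with $j<k$ act on it. So $x_{k+1}$ changes by
a homeomorphism that is already determined and has the form
$\gamma_{k,i}^*\alpha$. For $i=0$ this is the identity. For $1\le i\le r_k-2$ it
sends $y_{w,i}$ to some $y'_{w,i}\in E_{w,i}$. For $2\le i\le r_k-2$, the points
$y'_{w,i-1}$ and the points $y_{w,i}$ are both ordered like the words $w$. So we
can choose $\alpha_{k,i}$ with $\alpha_{k,i}(y'_{w,i-1})=y_{w,i}$ for all $w$.
Finally, let $S_{k+1}$ be any large enough finite subset of $(0,1)$ containing
all the points $y_{w,1}$.

With these choices, a point over the bottom floor of $N_{k+1}$ with
$x_{k+1}=y_{w,1}$ spells out the word $w$. That is, for $1\le i\le r_k-2$, its
image under $h^{iq_k}$ lies over the bottom floor of $N_k$ and has $x_k=w_i$.

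Fix $k$. For $n\ge k$, the coordinate $x_n$ takes every value in $[0,1]$ over
the bottom floor of $N_n$. By induction on $n$, there is a subset of $S_n$ of
cardinality
\[
(\#S_k)^{\prod_{j=k}^{n-1}(r_j-2)}
\]
with the following property. If two points over this floor have distinct
$x_n$-coordinates in the subset, then at some time $t<q_n$ their $h$-orbits have
distinct $x_k$-coordinates in $S_k$. For the induction step, take the points
$y_{w,1}$ for the words $w$ with letters in the previous subset. We obtain
$(q_n,\delta)$-separated sets of this cardinality, with $\delta>0$ depending
only on $k$. Therefore
\[
\htop(h)\ge\frac{\log\#S_k}{q_k}\prod_{j\ge k}\Big(1-\frac2{r_j}\Big)
\ge\frac k2 .
\]
Since $k$ is arbitrary, $\htop(h)=\infty$. \qed

\end{document}
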